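\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{notat}[defin]{Notation}
\theoremstyle{plain}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\title{Computing a Whitney Extension by Successive Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03D78; Secondary 26E10, 58C25, 54C20}
\keywords{Whitney Extension Theorem, Computable Analysis, Type-$2$ Theory of Effectivity}

\begin{document}

\begin{abstract}
We give a short proof of the Computable Whitney Extension Theorem of Brun, Gherardi and Marcone: from total information on a closed set $F\subseteq\RR^n$ and a Whitney jet of order $m$ on $F$, one can compute a $C^m$ extension of the jet together with its derivatives. The extension is smooth outside $F$ and, for a fixed name of $F$, linear in the jet. We obtain it as the limit of a one-line recursion on uniform grids, without decomposing the complement of $F$ into cubes and without assuming the classical theorem.
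\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simple algorithm for Whitney Extension, in the sense of the Type-2 Theory of Effectivity.\smallskip

A \emph{jet} of order $m$ on a closed set $F\subseteq\RR^n$ prescribes, at each point of $F$, the value of a function and of its partial derivatives up to order $m$. Whitney \cite{whitney} showed that if these data obey Taylor's formula on $F$, then they come from some $g\in C^m(\RR^n)$. Brun, Gherardi and Marcone \cite{BGM}, carrying out a plan outlined in \cite{GMP}, proved that such a $g$ can be computed when $F$ is given with total information. Their extension is $C^\infty$ outside $F$, and it is linear in the jet once a name of $F$ is fixed. They treat jets whose Taylor remainders satisfy a Lipschitz-type bound with a given constant and, for $m=0$, arbitrary continuous functions.

The proof in \cite{BGM} makes the construction of Stein \cite[Chapter VI]{stein} effective. It needs 1) a computable tiling of $\RR^n\setminus F$ by cubes; 2) a partition of unity adapted to the tiling, whose members are quotients with derivatives to be estimated; 3) a way around the undecidable distinction between $x\in F$ and $x\notin F$, which is obtained by induction on $m$ with separate procedures for derivatives of different orders.

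We avoid all three steps. For each $j$ we take the standard partition of unity $(\varphi_{j,c})_c$ on a uniform grid of mesh comparable to $2^{-j}$; it does not depend on $F$. Starting from $g_0=0$, we correct the current function near $F$ by setting
\[
g_{j+1}=g_j+\sum_{c\text{ near }F}\varphi_{j,c}\,(P_{r_{j,c}}-g_j),
\]
where $P_{r_{j,c}}$ is the Taylor polynomial of the jet at a point of $F$ close to $c$. Each $g_j$ is smooth on all of $\RR^n$ and can be evaluated without asking whether the argument is in $F$. A single estimate (Lemma \ref{Lemma_Main}) shows that the $g_j$ converge with their derivatives at a known rate, and that the limit has the prescribed jet. Existence and computability are thus proved together.

The result is Theorem \ref{Theorem_WET}. The function it produces is not the one given by Stein's formula, which is used in \cite{BGM} to define the operators $\mathrm{WET}_m$. It solves the same extension problem, from the same input, and has all the properties listed above. The proof also covers every jet satisfying Whitney's original $C^m$ condition, provided a modulus for that condition is supplied.\smallskip

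Several ingredients are borrowed. Gluing Taylor polynomials by a partition of unity, and the way we compare two such polynomials, are classical \cite{whitney,stein}. That nearest points of $F$ may be replaced by approximately nearest ones is observed in \cite[p.~172]{stein} and exploited in \cite{GMP,BGM}. Successive correction is the pattern of the usual proof of the Urysohn--Tietze Theorem, which Weihrauch made effective in \cite{WeiTietze}, and approximation at dyadic scales is a standard tool for function spaces on closed sets \cite{JW}. Other constructions dispense with Whitney cubes by means of doubling measures: Gudayol \cite{gudayol} gives an integral operator for compact sets, and Kratsios and Zimmermann \cite{KZ} a nonlinear formula for finite sets. The latter work, like the algorithms surveyed by Fefferman \cite{fefferman}, assumes exact real arithmetic.\smallskip

Section \ref{Section_CA} fixes the representations. Section \ref{Section_PU} constructs the partitions of unity and selects the points of $F$. Section \ref{Section_Jets} introduces Whitney jets, and Section \ref{Section_WET} contains the recursion and the theorem.

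\section{Computable Analysis}\label{Section_CA}

We use the standard representations of \cite{weihrauch}, as \cite{BGM} does. A name of a point $x\in\RR^n$ is a sequence of rational points $q_h$ with $d(q_h,x)<2^{-h}$, where $d$ is the Euclidean distance. A name of a continuous function $f:F\to\RR$ is a code for an oracle machine that turns every name of every $x\in F$ into a name of $f(x)$. By type conversion \cite[Section 3.3]{weihrauch}, to compute a name of $f$ from some data it suffices to compute $f(x)$ from those data and $x$. A name of $g\in C^m(\RR^n)$ consists of names of all its partial derivatives of order at most $m$.

A \emph{total name} of a closed set $F\subseteq\RR^n$ lists all rational open balls that meet $F$ (positive information), and a family of rational open balls whose union is $\RR^n\setminus F$ (negative information). As in \cite{BGM}, the set $F$ is nonempty throughout. From a total name of $F$ one can compute the function $x\mapsto d(x,F)$ and a sequence of points of $F$ that is dense in $F$ \cite[Section 5.1]{weihrauch}.

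\begin{notat}
We fix $n\ge1$ and $m\ge0$. For $\bar k\in\NN^n$, the symbols $|\bar k|$, $\bar k!$, $x^{\bar k}$ and $\partial_{\bar k}$ have their usual multi-index meaning, and $0^0=1$. The open ball with center $x$ and radius $\rho$ is $B(x,\rho)$, and $\supp$ denotes the closed support. The letter $C$ stands for a positive integer that depends only on $n$ and $m$, and may change from one occurrence to the next.
\end{notat}

\section{Partitions of unity}\label{Section_PU}

Let $\lambda(t):=e^{-1/t}$ for $t>0$ and $\lambda(t):=0$ for $t\le0$. Each derivative of this $C^\infty$ function is computable. Indeed, for $t>0$ it is an integer polynomial in $1/t$ times $e^{-1/t}$. Since $e^{-1/t}\le h!\,t^h$ for all $h$, it is bounded in absolute value by a constant times $|t|$, so that $0$ is a good approximation whenever $t$ is too small for its sign to be detected. Hence
\[
\sigma(t):=\frac{\lambda(t)}{\lambda(t)+\lambda(1-t)}
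\qquad\text{and}\qquad
\beta(t):=\sigma(t+1)-\sigma(t)
\]
are $C^\infty$ with computable derivatives. As $\sigma(t)=0$ for $t\le0$ and $\sigma(t)=1$ for $t\ge1$, we have $\supp\beta\subseteq[-1,1]$ and, by telescoping, $\sum_{z\in\ZZ}\beta(t-z)=1$.

For $j\in\NN$ and $c$ in the grid $G_j:=\frac1{n2^{j}}\ZZ^n$, let
\[
\varphi_{j,c}(x):=\prod_{h=1}^n\beta\bigl(n2^j(x_h-c_h)\bigr).
\]
The following properties are immediate:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\sum_{c\in G_j}\varphi_{j,c}=1$ on $\RR^n$;
\item\label{P2} $\supp\varphi_{j,c}\subseteq\overline{B(c,2^{-j})}$, and for fixed $j$ each point lies in at most $3^n$ of these supports;
\item\label{P3} for $|\bar k|\le m$, $\partial_{\bar k}\varphi_{j,c}$ is computable uniformly in $j,c$, and $|\partial_{\bar k}\varphi_{j,c}|\le C2^{j|\bar k|}$.
\end{enumerate}

We now select the grid points that count as near $F$. Consider the decreasing sequence of open sets
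\[
U_j:=\{x\in\RR^n\mid d(x,F)<6\cdot2^{-j}\}.
\]

\begin{prop}\label{Prop_Points}
From a total name of $F$ we can, uniformly in $j$, decide membership in a set $A_j\subseteq G_j$ and compute points $r_{j,c}\in F$ for $c\in A_j$, so that for all $c\in G_j$ and $x\in\supp\varphi_{j,c}$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Item_a} if $c\in A_j$, then $d(x,r_{j,c})<6\cdot2^{-j}$, and in particular $x\in U_j$;
\item\label{Item_b} if $x\in U_{j+1}$, then $c\in A_j$.
\end{enumerate}
\end{prop}
\begin{proof}
Given $j$ and $c$, we try in parallel to verify that $d(c,F)>4\cdot2^{-j}$ and to find a point $r$ of the dense sequence in $F$ with $d(c,r)<5\cdot2^{-j}$. At least one attempt succeeds. If the second one succeeds first, we put $c$ in $A_j$ and set $r_{j,c}:=r$; otherwise we leave $c$ out.

Since $d(x,c)\le2^{-j}$, \ref{Item_a} holds. If $x\in U_{j+1}$, then $d(c,F)<2^{-j}+3\cdot2^{-j}$, so the first attempt cannot succeed. This gives \ref{Item_b}.
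\end{proof}

\section{Whitney jets}\label{Section_Jets}

A \emph{jet} of order $m$ on $F$ is a family $(f^{(\bar k)})_{|\bar k|\le m}$ of continuous functions $F\to\RR$. Its Taylor polynomials and remainders are defined, for $a,b\in F$, by
\[
P_a(x):=\sum_{|\bar k|\le m}\frac{f^{(\bar k)}(a)}{\bar k!}(x-a)^{\bar k},
\qquad
R^{\bar k}(b,a):=f^{(\bar k)}(b)-\partial_{\bar k}P_a(b).
\]
Note that $\partial_{\bar k}P_b(b)=f^{(\bar k)}(b)$, so $R^{\bar k}(b,a)=\partial_{\bar k}(P_b-P_a)(b)$.

\begin{defin}\label{Def_Modulus}
A \emph{modulus} for a jet is a function $\mu:\NN\to\NN$ such that
\[
|R^{\bar k}(b,a)|\le2^{-i}\,d(a,b)^{m-|\bar k|}
\]
whenever $|\bar k|\le m$, $a,b\in F\cap B(0,i+1)$ and $d(a,b)\le2^{-\mu(i)}$. A \emph{Whitney jet} is a jet that has a modulus.
\end{defin}

Both kinds of input considered in \cite{BGM} provide a modulus.

\begin{prop}\label{Prop_Modulus}
A modulus can be computed
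\begin{enumerate}[label=\textup{(\roman*)}]
\item from any $M\in\NN$ such that $|R^{\bar k}(b,a)|\le M\,d(a,b)^{m-|\bar k|+1}$ for all $a,b\in F$ and $|\bar k|\le m$;
\item when $m=0$, from a total name of $F$ and a name of $f=f^{(\bar0)}$ alone.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), take $\mu(i):=i+M$.

In (ii) we need a modulus of continuity, which is found by the usual compactness argument. If the machine for $f$ outputs an approximation of precision $2^{-i-1}$ after reading only $q_0,\dots,q_l$, then $f$ varies by at most $2^{-i}$ on $F\cap\bigcap_{h\le l}B(q_h,2^{-h})$. The open sets $\bigcap_{h\le l}B(q_h,2^{-h})$ arising in this way, together with the balls of the negative information, cover $\RR^n$. We can therefore enumerate a cover of $\RR^n$ by rational balls $B(y,\rho)$, with $\rho>0$, such that $f$ varies by at most $2^{-i}$ on the possibly empty set $F\cap B(y,2\rho)$. Search for finitely many of them that cover $\overline{B(0,i+1)}$, and choose $2^{-\mu(i)}$ smaller than all their radii.
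\end{proof}

To measure a $C^\infty$ function $u$ at the point $x$ and at scale $2^{-j}$, we use the seminorm
\[
\|u\|_{x,j}:=\max_{|\bar k|\le m}\,2^{j(m-|\bar k|)}\,|\partial_{\bar k}u(x)|.
\]
For $|\bar k|\le m$ we have
\begin{equation}\label{Eq_Norms}
|\partial_{\bar k}u(x)|\le\|u\|_{x,j},\qquad
\|u\|_{x,j+1}\le2^m\|u\|_{x,j},\qquad
\|\varphi_{j,c}\,u\|_{x,j}\le C\|u\|_{x,j}.
\end{equation}
The first two inequalities are clear, and the third follows from \ref{P3} and the Leibniz rule.

\begin{lemma}\label{Lemma_Taylor}
Let $\mu$ be a modulus for the jet, $x\in B(0,i)$ and $j\ge\mu(i)+4$. If $a,b\in F\cap B(x,6\cdot2^{-j})$, then $\|P_b-P_a\|_{x,j}\le C2^{-i}$.
\end{lemma}
\begin{proof}
We have $a,b\in B(0,i+1)$ and $d(a,b)<12\cdot2^{-j}<2^{-\mu(i)}$. Expanding the polynomial $\partial_{\bar k}(P_b-P_a)$ around $b$ gives
\[
\partial_{\bar k}(P_b-P_a)(x)=\sum_{|\bar k+\bar l|\le m}R^{\bar k+\bar l}(b,a)\,\frac{(x-b)^{\bar l}}{\bar l!}.
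\]
By Definition \ref{Def_Modulus}, each term has absolute value at most $2^{-i}(12\cdot2^{-j})^{m-|\bar k|}$.
\end{proof}

\section{Computable Whitney Extension Theorem}\label{Section_WET}

Fix a total name of $F$, and with it the sets $A_j$ and the points $r_{j,c}$ of Proposition \ref{Prop_Points}. Given a Whitney jet on $F$ with modulus $\mu$, define
\begin{equation}\label{Eq_Recursion}
g_0:=0,\qquad
g_{j+1}:=g_j+\sum_{c\in A_j}\varphi_{j,c}\,(P_{r_{j,c}}-g_j).
\end{equation}
The sum is locally finite, so every $g_j$ is $C^\infty$. By Proposition \ref{Prop_Points}\ref{Item_a}, the supports of its terms lie in $U_j$. Since the $U_j$ decrease, it follows that
\begin{equation}\label{Eq_Stable}
\partial_{\bar k}g_N(x)=\partial_{\bar k}g_j(x)
\qquad\text{for all $x\notin U_j$, $N\ge j$ and $\bar k$.}
\end{equation}

\begin{lemma}\label{Lemma_Main}
Let $s:=\mu(i)+5$ and $x\in B(0,i)\cap U_s$, and let $a$ be a point of $F$ nearest to $x$. Then for all $N\ge s$ and $|\bar k|\le m$,
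\[
|\partial_{\bar k}g_N(x)-\partial_{\bar k}P_a(x)|\le C2^{-i}.
\]
\end{lemma}
\begin{proof}
Put $u_j:=g_j-P_a$. Then \eqref{Eq_Recursion} reads
\begin{equation}\label{Eq_Error}
u_{j+1}=\Bigl(1-\sum_{c\in A_j}\varphi_{j,c}\Bigr)u_j+v_j,
\qquad\text{where }
v_j:=\sum_{c\in A_j}\varphi_{j,c}\,(P_{r_{j,c}}-P_a).
\end{equation}
Suppose that $j\ge s-1$ and $x\in U_j$. Then $a\in B(x,6\cdot2^{-j})$. By Proposition \ref{Prop_Points}\ref{Item_a}, this ball also contains $r_{j,c}$ for each of the at most $3^n$ points $c\in A_j$ with $x\in\supp\varphi_{j,c}$. Thus Lemma \ref{Lemma_Taylor} and \eqref{Eq_Norms} give
\begin{equation}\label{Eq_v}
\|v_j\|_{x,j}\le C2^{-i}.
\end{equation}

Now let $j\ge s$ and $x\in U_j$. By \ref{P1} and Proposition \ref{Prop_Points}\ref{Item_b}, $\sum_{c\in A_{j-1}}\varphi_{j-1,c}=1$ on the open set $U_j$. Hence $u_j=v_{j-1}$ near $x$, and
\begin{equation}\label{Eq_Inside}
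\|u_j\|_{x,j}\le2^m\|v_{j-1}\|_{x,j-1}\le C2^{-i}.
\end{equation}
One more application of \eqref{Eq_Error}, with \ref{P2} and \eqref{Eq_Norms}, yields
\begin{equation}\label{Eq_Last}
\|u_{j+1}\|_{x,j}\le C\|u_j\|_{x,j}+\|v_j\|_{x,j}\le C2^{-i}.
\end{equation}

If $x\in U_N$, the claim follows from \eqref{Eq_Inside} with $j=N$. Otherwise let $j$ be the largest index with $x\in U_j$, so that $s\le j<N$. Then $\partial_{\bar k}u_N(x)=\partial_{\bar k}u_{j+1}(x)$ by \eqref{Eq_Stable}, and the claim follows from \eqref{Eq_Last}.
\end{proof}

The nearest point $a$ serves only in this estimate and is never computed.

\begin{teo}[Computable Whitney Extension Theorem]\label{Theorem_WET}
Let $n\ge1$ and $m\ge0$. From a total name of a nonempty closed set $F\subseteq\RR^n$, names of the components of a Whitney jet $(f^{(\bar k)})_{|\bar k|\le m}$ on $F$, and a modulus for the jet, we can compute a name of a function $g\in C^m(\RR^n)$ such that:
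\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{Item_1} $\partial_{\bar k}g=f^{(\bar k)}$ on $F$ for all $|\bar k|\le m$;
\item\label{Item_2} $g$ is $C^\infty$ on $\RR^n\setminus F$;
\item\label{Item_3} for a fixed name of $F$, $g$ depends only on the jet, and does so linearly.
\end{enumerate}
The modulus may be replaced by a constant $M$ as in Proposition \ref{Prop_Modulus}\textup{(i)}. For $m=0$ it may be omitted, and $f^{(\bar0)}$ may be any continuous function on $F$.
\end{teo}
\begin{proof}
Let $s:=\mu(i)+5$. For all $x\in B(0,i)$, $N\ge s$ and $|\bar k|\le m$ we have
\begin{equation}\label{Eq_Cauchy}
|\partial_{\bar k}g_N(x)-\partial_{\bar k}g_s(x)|\le C2^{-i}.
\end{equation}
Indeed, if $x\notin U_s$ the left side is $0$ by \eqref{Eq_Stable}, and if $x\in U_s$ we apply Lemma \ref{Lemma_Main} to both $g_N$ and $g_s$. As $i$ is arbitrary, each sequence $(\partial_{\bar k}g_N)_N$ converges uniformly on bounded sets. Therefore $g:=\lim_Ng_N$ belongs to $C^m(\RR^n)$, and $\partial_{\bar k}g=\lim_N\partial_{\bar k}g_N$.

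If $x\in F$, then Lemma \ref{Lemma_Main} applies with $a=x$ for all large $i$. Hence $\partial_{\bar k}g(x)=\partial_{\bar k}P_x(x)=f^{(\bar k)}(x)$, which is \ref{Item_1}. By \eqref{Eq_Stable}, $g=g_j$ on the open set $\{x\mid d(x,F)>6\cdot2^{-j}\}$, and these sets cover $\RR^n\setminus F$; this gives \ref{Item_2}. The recursion \eqref{Eq_Recursion} is linear in the jet and does not involve $\mu$, while $A_j$ and $r_{j,c}$ depend only on the name of $F$; this gives \ref{Item_3}.

It remains to compute $\partial_{\bar k}g(x)$ within a given rational $\varepsilon>0$. The integer $C$ in \eqref{Eq_Cauchy} depends only on $n$ and $m$, so it can be written into the program. Find $i$ with $x\in B(0,i)$ and $C2^{-i}<\varepsilon/2$, and let $s:=\mu(i)+5$. Letting $N\to\infty$ in \eqref{Eq_Cauchy}, we see that it suffices to compute $\partial_{\bar k}g_s(x)$ within $\varepsilon/2$. On $B(0,i)$ only the finitely many pairs $(j,c)$ with $j<s$ and $c\in A_j\cap B(0,i+1)$ contribute to $g_s$. By Proposition \ref{Prop_Points} we can list these pairs and compute the points $r_{j,c}\in F$, hence the polynomials $P_{r_{j,c}}$. Thus \eqref{Eq_Recursion} expresses $g_s$ on $B(0,i)$ through finitely many sums and products of known polynomials and functions $\varphi_{j,c}$. We compute $\partial_{\bar k}g_s(x)$ by the Leibniz rule and \ref{P3}.

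The last two sentences of the statement follow from Proposition \ref{Prop_Modulus}.
\end{proof}

\section{Open questions}

Two problems are raised in \cite{BGM}: whether negative information on $F$ suffices, and whether jets of infinite order can be extended computably. We have not addressed them here. For the first, we note that positive information enters our proof only in Proposition \ref{Prop_Points}. For the second, it is natural to try \eqref{Eq_Recursion} with Taylor polynomials whose degree grows slowly with $j$.

\end{document}
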